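\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\h}{\mathsf h}
\newcommand{\dc}[1]{\omega^\bullet_{#1}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\sO}{\mathcal O}
\newcommand{\bH}{\overline H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
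\DeclareMathOperator{\Lift}{Lift}

\title{Deformations of singularities of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koll\'ar and Kov\'acs proved that the cohomology sheaves of the relative dualizing complex are flat and commute with base change near a fiber with liftable local cohomology. In positive characteristic this hypothesis is a form of ordinarity. We prove their theorem under a strictly weaker hypothesis, modeled on formal groups of finite height, over an arbitrary base. In mixed characteristic we obtain a necessary and sufficient condition for a class of fibers that includes all normal quasi-$F$-split threefolds. We also treat cones over all abelian varieties, and we answer the question of Koll\'ar and Kov\'acs whether liftable local cohomology survives small deformations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
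\tableofcontents

\section{Introduction}

The sheaves $\h^{-i}(\dc X)$ record the depth of a scheme $X$ at each of its points. In a flat family they can jump, and so a limit of Cohen--Macaulay schemes need not be Cohen--Macaulay. Koll\'ar and Kov\'acs found a condition on a single fiber that prevents this.

Let $T$ be a noetherian local $A$-algebra, and write $H^i(T)$ for its local cohomology at the maximal ideal. One says that $H^i(T)$ is \emph{liftable over $A$} if $H^i(R)\to H^i(T)$ is surjective for every \emph{thickening} $R\to T$, that is, for every surjection of noetherian local $A$-algebras with nilpotent kernel. Let $f:X\to B$ be flat and essentially of finite type. A fiber $X_b$ has \emph{liftable local cohomology over $B$} if every $H^i(\sO_{X_b,x})$ is liftable over $\sO_{B,b}$. By \cite[Theorem 1.4]{KK}, near such a fiber the sheaves $\h^{-i}(\dc{X/B})$ are flat over $B$ and commute with base change. This applies to Du~Bois fibers, and to $F$-pure fibers when $B$ has characteristic $p$.

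In characteristic $p$, liftability forces $H^i(T)$ to be generated by the image of Frobenius. It therefore fails already for the cone over $E\times\mathbb P^1$, where $E$ is a supersingular elliptic curve. We show that this ordinarity requirement can be relaxed to the following conditions.

\begin{defn}\label{def:height}
Let $(T,\n,K)$ be a noetherian local ring of characteristic $p>0$. Fix $i$ and put $H_n=H^i(W_nT)$, where $W_nT$ is the ring of Witt vectors of length $n$.
\begin{enumerate}
\item $H^i(T)$ is \emph{Bockstein-free} if $H_n\to H_1$ is surjective for every $n$.
\end{enumerate}
Assume now that $T$ is $F$-finite. Then $H_n$ is an Artinian $W_nT$-module; let $\bH_n$ be its largest quotient of finite length. The Frobenius $F$ and the Verschiebung $V$ act on these quotients.
\begin{enumerate}\setcounter{enumi}{1}
\item If $K$ is perfect, $H^i(T)$ has \emph{finite height} if the $T$-module $\bH_1$ is generated by the elements $y$ such that $V^{n-1}y\in F\bH_n$ for some $n\ge1$.
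\item In general, lift a $p$-basis of $K$ to $t_1,\dots,t_r\in T$. The completion $T'$ of $T[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}]$ has perfect residue field, and we call it a \emph{slice} of $T$. We say that $H^i(T)$ has finite height if $H^i(T')$ does for some slice $T'$.
\end{enumerate}
A scheme is Bockstein-free, or has finite height, if this holds for all local cohomology modules of all its local rings.

A fiber $X_b$ has \emph{quasi-liftable local cohomology over $B$} if each $H^i(\sO_{X_b,x})$ is either liftable over $\sO_{B,b}$, or Bockstein-free of finite height. The second alternative is allowed when $k(b)$ is $F$-finite of characteristic $p$.
\end{defn}

\begin{rem}
The $H_n$ are local versions of Serre's Witt vector cohomology \cite{Se1}. The two conditions correspond to smoothness and $p$-divisibility of the formal groups of Artin and Mazur \cite{AM}. Neither refers to $B$. By local duality, $\bH_1=0$ unless $\n$ is associated to $\h^{-i}(\dc T)$, so on a variety the height has to be checked at only finitely many points.
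\end{rem}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $f:X\to B$ be flat and essentially of finite type, and suppose that $X_b$ has quasi-liftable local cohomology over $B$. Then $X_b$ has an open neighborhood $U$ on which all the sheaves $\h^{-i}(\dc{U/B})$ are flat over $B$ and commute with arbitrary base change.
\end{thm}

This contains \cite[Theorem 1.4]{KK}, and by Example~\ref{ex:cones} it is strictly stronger in every positive residue characteristic. The proof is modeled on the classical fact that a $p$-divisible group has no nonzero homomorphism to the additive group.

Borrowing a term from \cite{CR}, we call $f$ \emph{fiber-full at $x$} if all the stalks $\h^{-i}(\dc{X/B})_x$ are flat over $B$. This is an open condition and it implies compatibility with base change; see Proposition~\ref{prop:criterion}. In mixed characteristic the Bockstein condition turns out to be necessary.

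\begin{thm}\label{thm:converse}
Let $f:X\to B$ be flat and essentially of finite type. Assume that $k(b)$ has characteristic $p>0$ and that $p$ is not nilpotent in $\sO_{B,b}$. If $f$ is fiber-full along $X_b$, then $X_b$ is Bockstein-free. Hence, if $k(b)$ is $F$-finite and $X_b$ has finite height, then $f$ is fiber-full along $X_b$ if and only if $X_b$ is Bockstein-free.
\end{thm}

A natural source of examples is given by Yobuko's quasi-$F$-split singularities \cite{Yo}.

\begin{cor}\label{cor:qfs}
Let $f:X\to B$ be flat and of finite type, with $k(b)$ perfect of characteristic $p>0$. Assume that the local rings of $X_b$ are quasi-$F$-split, and that those at non-closed points are $F$-pure or Cohen--Macaulay. (The latter is automatic if $X_b$ is a normal threefold.) If $X_b$ is Bockstein-free, then $f$ is fiber-full along $X_b$. If $p$ is not nilpotent in $\sO_{B,b}$, then the converse holds too.
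\end{cor}

For $F$-pure fibers no Bockstein condition is needed when $B$ has characteristic $p$, and one might hope for the same here. Example~\ref{ex:qfs} disproves this for every $p$. We do not know whether the assumption at the non-closed points can be dropped. Imperfect residue fields do cause trouble for $F$-injective fibers \cite{SS}.

Next we remove the ordinarity assumption from \cite[Corollary 1.7]{KK}, and allow mixed characteristic.

\begin{thm}\label{thm:abelian}
Let $f:X\to B$ be flat and essentially of finite type. Suppose that $\sO_{X_b,x}$ is the local ring at the vertex of the cone over a polarized abelian variety of dimension $g\ge2$ over $k(b)$. Then $f$ is fiber-full at $x$. For every generization $b'$ of $b$, the fiber $X_{b'}$ fails to be $S_3$ at some generization of $x$.
\end{thm}

Finally, we strengthen the conclusion of \cite[Theorem 1.4]{KK} under its original hypothesis, in all characteristics. Koll\'ar and Kov\'acs ask in \cite[\S8]{KK} whether liftable local cohomology passes to nearby fibers. Let $\Lift(f)$ be the set of $x\in X$ such that every $H^i(\sO_{X_{f(x)},x})$ is liftable over $\sO_{B,f(x)}$.

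\begin{thm}\label{thm:open}
Let $f:X\to B$ be flat and essentially of finite type.
\begin{enumerate}
\item $\Lift(f)$ is stable under generization.
\item If $B$ is a scheme over a field, then $\Lift(f)$ is open.
\item If $B=\Spec\mathbb Z[1/2]$, then $\Lift(f)$ need not be open.
\end{enumerate}
\end{thm}

The closest earlier results say that $F$-fullness and cohomological fullness localize and pass from a Cartier divisor to the ambient scheme; see \cite{MQ} and \cite[\S3]{DDM}. They give (i) over an equicharacteristic discrete valuation ring. For (ii) we adapt the generic freeness theorem of Cid-Ruiz and Smirnov \cite[\S6]{CRS}.

\subsection*{The organization of the paper}
Section~\ref{sec:examples} contains examples that illustrate the hypotheses and their limits. Section~\ref{sec:witt} collects what we need about Witt vectors. The central argument, over an Artinian base, is in Section~\ref{sec:artin}. In Section~\ref{sec:flat} we pass to a general base and prove Theorems~\ref{thm:main}, \ref{thm:converse} and~\ref{thm:abelian}. Corollary~\ref{cor:qfs} is proved in Section~\ref{sec:qfs}, and Theorem~\ref{thm:open} in Section~\ref{sec:open}.

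\subsection*{Conventions}
Schemes are locally noetherian. A morphism is essentially of finite type if it is locally given by a localization of a finitely generated algebra. The cohomology of a complex is denoted by $\h^j$. Over a local ring, $H^i(-)$ is cohomology with support in the closed point. The top local cohomology module is always liftable, and in characteristic $p$ it is Bockstein-free, since the top local cohomology functor is right exact.

\section{Examples}\label{sec:examples}

\subsection{Cones of finite height}

\begin{exmp}\label{ex:cones}
Let $Y$ be a smooth, geometrically connected, projective variety of dimension $d\ge1$ over a perfect field $k$ of characteristic $p$. Let $L$ be ample, with $H^j(Y,L^r)=0$ for $0<j<d$ and $r\ne0$. Let $T$ be the local ring at the vertex of the cone $\Spec\bigoplus_{r\ge0}H^0(Y,L^r)$, and let $U$ be its punctured spectrum. Then $H^0(T)=H^1(T)=0$. Pull-back along $U\to Y$ gives maps
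\[
H^j(Y,W_n\sO_Y)\longrightarrow H^j(U,W_n\sO_U)=H^{j+1}(W_nT)\qquad(0<j<d),
\]
which are isomorphisms for $n=1$. Lemmas~\ref{lem:fg} and~\ref{lem:ffull} therefore give the following.
\begin{enumerate}
\item If $H^j(Y,W\sO_Y)$ is a finite $W(k)$-module that maps onto $H^j(Y,\sO_Y)$ for $0<j<d$, then the cone is Bockstein-free of finite height.
\item If the cone has liftable local cohomology over some base, then $F$ is bijective on $H^j(Y,\sO_Y)$ for $0<j<d$.
\end{enumerate}
The assumption of (i) holds for $Y=Y'\times\mathbb P^1$, where $Y'$ is any curve \cite{Se1} or a K3 surface of finite height \cite{AM}. The conclusion of (ii) holds only when $Y'$ is ordinary.
\end{exmp}

\begin{exmp}\label{ex:notopen}
Let $E$ be the plane cubic $y^2z=x^3-xz^2$ over $B=\Spec\mathbb Z[1/2]$, and let $f:X\to B$ be the cone over $(E\times\mathbb P^1,\sO(1,1))$. Then $f$ is flat and its fibers are the corresponding cones. The generic fiber is Du~Bois, so its vertex lies in $\Lift(f)$ by \cite[Example 2.1, Theorem 6.1]{KK}. For $p\equiv3\bmod4$ the reduction of $E$ is supersingular, so the vertex over $p$ does not lie in $\Lift(f)$. Thus $\Lift(f)$ is not open. All the fibers nevertheless have quasi-liftable local cohomology.
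\end{exmp}

\subsection{The Bockstein condition in equal characteristic}

The next example is a variant of Igusa's quotient construction \cite{Ig}. Quasi-$F$-splittings are recalled in Section~\ref{sec:qfs}.

\begin{exmp}\label{ex:qfs}
Let $k$ be algebraically closed of characteristic $p$, and let $B=\Spec k[[t]]$. We construct a flat morphism $X\to B$ that is not fiber-full, although $X_0$ is quasi-$F$-split and Cohen--Macaulay outside one point.

Put $G=\mathbb Z/p$. Let $\mathcal E\to B$ be an elliptic curve with ordinary generic fiber and supersingular special fiber $E$. After a finite base change it has a section $P$ of order $p$, which necessarily specializes to the origin $o\in E$. Let $\Delta$ be a triangulation of a lens space $S^3/G$, and let $\widetilde\Delta$ be the induced triangulation of $S^3$. The Stanley--Reisner schemes $Z=\Proj k[\Delta]$ and $\widetilde Z=\Proj k[\widetilde\Delta]$ are Cohen--Macaulay, and Hochster's formula gives $h^1(Z,\sO)=1$ and $h^1(\widetilde Z,\sO)=0$; see \cite[\S5.3]{BH}. The map $\widetilde Z\to Z$ is an \'etale $G$-torsor, because the covering identifies the links of corresponding vertices.

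Let $Y=(\mathcal E\times\widetilde Z)/G$, where a generator of $G$ acts on $\mathcal E$ as translation by $P$. It is flat and projective over $B$, with Cohen--Macaulay fibers of dimension $4$. The special fiber is $E\times Z$. The generic fiber is an \'etale locally trivial $\widetilde Z$-bundle over an elliptic curve. Hence
\[
h^1(Y_0,\sO)=2,\qquad h^1(Y_\eta,\sO)=1.
\]
The invariant divisor $\sum_{a=0}^{p-1}[aP]\times\widetilde Z$ descends to a divisor $D$ on $Y$. Let $L=(\sO_Y(D)\otimes\sO_Z(1))^{3m}$ with $m\gg0$, and let $X=\Spec\bigoplus_{r\ge0}H^0(Y,L^r)$. By Serre vanishing and duality, $X$ is flat over $B$, its fibers are the cones over the $Y_b$, and $\h^{-2}(\dc{X_b})$ has length $h^1(Y_b,\sO)$. Since $\h^{-2}(\dc{X/B})$ is supported on the vertex section, $X\to B$ is not fiber-full at the vertex of $X_0$.

The coordinate ring of $X_0$ is a direct summand of $\Gamma\otimes_kk[\Delta]$, where $\Gamma=\bigoplus_rH^0(E,\sO(3r\cdot o))$. The cubic cone $\Gamma$ has a quasi-$F$-splitting $\psi:W_2\Gamma\to\Gamma$, since $E$ has height $2$ \cite{Yo,KTY}. Write $k[\Delta]$ as a quotient of $k[x_1,\dots,x_N]$. Then $W_2(\Gamma\otimes k[\Delta])$ is graded by $\frac1p\mathbb N^N$, and its piece of degree $a\in\mathbb N^N$ is $W_2\Gamma\cdot[x^a]$. Set
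\[
\psi'(w[x^{pa}])=\psi(w)x^a\qquad(w\in W_2\Gamma,\ a\in\mathbb N^N),
\]
and let $\psi'$ vanish in all degrees outside $p\mathbb N^N$. This is well defined because $x^{pa}=0$ if and only if $x^a=0$. The identity $\psi'(F(c)w)=c_0\psi'(w)$ is additive in $c$. It holds when $c_0=0$, as then $F(c)$ is a multiple of $p$, and it holds for $c=[ux^a]$ with $u\in\Gamma$. So $\psi'$ is a quasi-$F$-splitting, and $X_0$ is quasi-$F$-split.
\end{exmp}

Taking an edge for $\Delta$ in the last paragraph shows that the supersingular fibers in Example~\ref{ex:notopen} are quasi-$F$-split. They satisfy the hypotheses of Corollary~\ref{cor:qfs}, but not those of \cite[Theorem 1.4]{KK}.

\section{Local cohomology of Witt vectors}\label{sec:witt}

\begin{notation}\label{not:witt}
For any ring $R$ we have the restriction $\rho:W_{n+1}R\to W_nR$, the Verschiebung $V:W_nR\to W_{n+1}R$, and the Frobenius $\phi:W_{n+1}R\to W_nR$. They satisfy
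\[
\phi V=p,\qquad \phi[a]=[a^p],\qquad w\cdot Vz=V(\phi(w)z),\qquad [a](w_0,w_1,\dots)=(aw_0,a^pw_1,\dots),
\]
and the sequences $0\to W_rR\xrightarrow{V^n}W_{n+r}R\to W_nR\to0$ are exact. If $pR=0$, then $\phi=F\rho$, where $F$ raises each component to the $p$th power, and $FV\rho=V\rho F=p$.

For an ideal $J\subset R$, let $W_nJ$ be the kernel of $W_nR\to W_n(R/J)$. If $J^2=0$, then addition in $W_nJ$ is componentwise, so $V:W_nJ\to W_{n+1}J$ has a natural additive left inverse. If moreover $pJ=0$, then $\phi$ vanishes on $W_{n+1}J$.

All these groups define sheaves on $\Spec R$, and $H^i$ refers to these sheaves. If $p$ is nilpotent in $R$, then $\Spec W_nR$ and $\Spec R$ have the same underlying space and $(W_nR)_\q=W_n(R_\q)$.
\end{notation}

If $T$ is noetherian and $F$-finite, then $W_nT$ is noetherian, being filtered by the modules $F^j_*T$. The same filtration shows the following. Let $A$ be an Artinian local ring with $F$-finite residue field. Then $W_nA$ is Artinian, and $W_n(A[y_1,\dots,y_s])$ is finite over the $W_nA$-algebra generated by the $[y_j]$. So if $R$ is essentially of finite type over $A$, then $W_nR$ is essentially of finite type over $W_nA$ and has a dualizing complex.

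In the setting of Definition~\ref{def:height}, let $a_1,\dots,a_s$ generate $\n$. Then
\begin{equation}\label{eq:bar}
\bH_n=H_n\Big/\sum\nolimits_\nu[a_\nu^l]H_n\qquad\text{for }l\gg0 .
\end{equation}
Since $V[a^{pl}]=[a^l]V$ and $F[a^l]=[a^{pl}]F$, the operators $\rho$, $V$, $F$ descend to the $\bH_n$.

A slice $T'$ is noetherian and faithfully flat over $T$, with maximal ideal $\n T'$ \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. Thus $H^i(T')=T'\otimes_TH^i(T)$. The image of $H^i(W_nT')$ in $H^i(T')$ is a $T'$-submodule, so $H^i(T')$ is Bockstein-free whenever $H^i(T)$ is.

\begin{lem}\label{lem:surj}
Let $T$ be a noetherian local ring of characteristic $p$.
\begin{enumerate}
\item Let $R\to T$ be a thickening such that $H^i(W_mR)\to H^i(T)$ is surjective for all $m$. Then $H^i(W_mR)\to H^i(W_nT)$ is surjective for all $m\ge n$.
\item If $H^i(T)$ is Bockstein-free, then $\rho:H_{n+1}\to H_n$ is surjective. If $T$ is also $F$-finite, then the sequences $\bH_r\xrightarrow{V^n}\bH_{n+r}\to\bH_n\to0$ are exact.
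\end{enumerate}
\end{lem}

\begin{proof}
Modulo the image of $H^i(W_mR)$, every element of $H_n$ lies in $VH_{n-1}$. So (i) follows by induction on $n$. Taking $R=T$ shows that $H_r\to H_{n+r}\to H_n\to0$ is exact. Then $\sum[a_\nu^l]H_{n+r}$ maps onto $\sum[a_\nu^l]H_n$, and (ii) follows from \eqref{eq:bar}.
\end{proof}

The first assertion of the next lemma is known; cf.\ \cite[Corollary 2.2]{DDM}.

\begin{lem}\label{lem:ffull}
Let $T$ be a local ring essentially of finite type over an $F$-finite field $k$, and let $A\to k$ be a ring homomorphism. If $H^i(T)$ is liftable over $A$, then it is generated by $FH^i(T)$, and it has finite height.
\end{lem}

\begin{proof}
Write $T=S/I$ with $S$ a regular local $k$-algebra. The Frobenius of $S$ is flat, so $H^i(S/I^{[p]})=F_S^*H^i(T)$. Its image in $H^i(T)$ is the submodule generated by $FH^i(T)$, and by liftability this is everything. For a slice $T'$ it follows that $H^i(T')$ is generated by $FH^i(T')$. This is Definition~\ref{def:height}(ii) with $n=1$.
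\end{proof}

\begin{lem}\label{lem:fg}
Let $T$ be an $F$-finite noetherian local algebra over a perfect field $k$, with residue field $k$. Let $D\subset\varprojlim H_n$ be a finite $W(k)$-submodule such that $VD\subset D$ and the image of $D$ generates $H^i(T)$. Then $H^i(T)$ is Bockstein-free of finite height.
\end{lem}

\begin{proof}
The image of $H_n\to H_1$ is a $T$-submodule containing the image of $D$, so it equals $H_1$. The $W(k)$-submodules $V^mD$ have zero intersection. By Chevalley's lemma, $V^mD\subset pD$ for some $m$. As $p=FV$, we get $V^my\in FH_{m+1}$ for every $y\in H_1$ in the image of $D$.
\end{proof}

For a prime $\q$ of a local ring $\Lambda$, put $i_\q=i-\dim\Lambda/\q$.

\begin{lem}\label{lem:localize}
Let $\Lambda$ be a noetherian local ring with a dualizing complex, and let $u:M\to N$ be a map of finite $\Lambda$-modules.
\begin{enumerate}
\item If $H^i(u)$ is surjective, then so is $H^{i_\q}(u_\q)$ for every prime $\q$.
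\item If $H^{i_\q}(u_\q)$ is surjective for every non-maximal $\q$, then $\coker H^i(u)$ has finite length.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dc\Lambda$ be normalized, and let $N'$ be the kernel of $\Ext^{-i}(N,\dc\Lambda)\to\Ext^{-i}(M,\dc\Lambda)$. By local duality over $\Lambda_\q$, the cokernel of $H^{i_\q}(u_\q)$ is the Matlis dual of the finite module $N'_\q$.
\end{proof}

\section{Families over Artinian local rings}\label{sec:artin}

\begin{notation}\label{not:artin}
Let $(A,\m,k)$ be an Artinian local ring with $k$ of characteristic $p$. Let $R$ be a flat noetherian local $A$-algebra and $T=R/\m R$. Fix $i$, keep the notation $H_n=H^i(W_nT)$, and set
\[
Q_n(R)=\coker\bigl(H^i(W_nR)\to H_n\bigr),\qquad Q_0(R)=0 .
\]
This is a $W_nT$-module, and $V$ and $\phi$ act on the system $(Q_n(R))_n$.
\end{notation}

In the end only $Q_1(R)$ matters, but the induction needs all the $Q_n(R)$. The key step shows that, at the first order at which they could be nonzero, they behave like the Cartier module of an additive group.

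\begin{prop}\label{prop:key}
Let $J\subset\m$ be an ideal of length one. Assume that $H^i(T)$ is Bockstein-free and that $Q_n(R/JR)=0$ for all $n$. Then there are natural embeddings of abelian groups
\begin{equation}\label{eq:embed}
Q_n(R)\hookrightarrow H^{i+1}\bigl(W_n(JR)\bigr)\simeq H^{i+1}(T)^{\oplus n}
\end{equation}
that commute with $V$ and $\phi$. Moreover,
\begin{enumerate}
\item $V:Q_n(R)\to Q_{n+1}(R)$ is injective, and
\item $FH_n$ maps to zero in $Q_n(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a composition series $\m=I_1\supset\dots\supset I_q=J\supset I_{q+1}=0$ and elements $c_l$ with $I_l=I_{l+1}+(c_l)$. The ideal $G_l=I_lR/I_{l+1}R$ of $R/I_{l+1}R$ has square zero. By flatness, multiplication by $c_l$ identifies $T$ with $G_l$. Hence $W_nG_l\simeq T^{\oplus n}$ as sheaves of abelian groups.

Let $0\le j<n$. Since $c_lJ=0$, the formula $w\mapsto V^j([c_l]w)$ defines an additive map of sheaves
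\[
W_{n-j}(R/JR)\longrightarrow W_n(I_lR).
\]
Since $c_l^p\in I_{l+1}$, its composite with $W_n(I_lR)\to W_nG_l$ is the natural map $W_{n-j}(R/JR)\to T$ followed by the inclusion of the $j$th summand. By our two assumptions, this natural map is surjective on $H^i$. Letting $j$ vary, we see that $H^i(W_n(I_lR))\to H^i(W_nG_l)$ is surjective. Therefore
\[
H^{i+1}\bigl(W_n(I_{l+1}R)\bigr)\longrightarrow H^{i+1}\bigl(W_n(I_lR)\bigr)
\]
is injective for every $l$. Composing these maps, we find that the sequence
\[
0\to H^{i+1}\bigl(W_n(JR)\bigr)\to H^{i+1}\bigl(W_n(\m R)\bigr)\to H^{i+1}\bigl(W_n(\m R/JR)\bigr)
\]
is exact. The connecting map of $0\to W_n(\m R)\to W_nR\to W_nT\to0$ embeds $Q_n(R)$ in the middle term. Its composite with the last arrow factors through $Q_n(R/JR)=0$. This gives \eqref{eq:embed}.

The ideal $JR$ has square zero and is killed by $p$. So, by Notation~\ref{not:witt}, $V$ is injective and $\phi$ is zero on the groups $H^{i+1}(W_n(JR))$. This proves (i). It also proves (ii), because $FH_n=F\rho H_{n+1}=\phi H_{n+1}$ by Lemma~\ref{lem:surj}(ii).
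\end{proof}

\begin{prop}\label{prop:vanish}
In the situation of Proposition~\ref{prop:key}, assume further that $T$ is $F$-finite, that $H^i(T)$ has finite height, and that every $Q_n(R)$ has finite length. Then $Q_n(R)=0$ for all $n$.
\end{prop}

\begin{proof}
First assume that $T$ has perfect residue field. Write $Q_n=Q_n(R)$; it is a quotient of $\bH_n$. Suppose that $Q_r=0$ for some $r\ge0$. By Lemma~\ref{lem:surj}(ii), the map $\bH_{r+1}\to Q_{r+1}$ factors through a $W_{r+1}T$-linear surjection $\lambda:\bH_1\to Q_{r+1}$.

Let $y\in\bH_1$ satisfy $V^{n-1}y=Fz$ with $z\in\bH_n$. Choose lifts $\tilde y\in\bH_{r+1}$ and $\tilde z\in\bH_{n+r}$. By Lemma~\ref{lem:surj}(ii) again,
\[
V^{n-1}\tilde y-F\tilde z\in V^n\bH_r .
\]
In $Q_{n+r}$, the image of $F\tilde z$ vanishes by Proposition~\ref{prop:key}(ii), and that of $V^n\bH_r$ vanishes because $Q_r=0$. So $V^{n-1}\lambda(y)=0$, and $\lambda(y)=0$ by Proposition~\ref{prop:key}(i). Such elements $y$ generate $\bH_1$, hence $Q_{r+1}=0$. By induction all the $Q_n$ vanish.

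In general, let $T'$ be a slice such that $H^i(T')$ has finite height. Lift the elements $t_j$ that define it to $R$, adjoin their $p$-power roots, and complete. We obtain a faithfully flat noetherian local $R$-algebra $R'$ with $R'/\m R'=T'$. We check that $R'$ satisfies the hypotheses.

The image of $H^i(W_n(R'/JR'))\to H^i(T')$ is a $T'$-submodule containing $H^i(T)$, so the map is surjective. Hence $H^i(T')$ is Bockstein-free, and $Q_n(R'/JR')=0$ by Lemma~\ref{lem:surj}(i). Next, induction on $n$ shows that the group $H^i(W_nT')$ is generated by the elements $V^j([c]z)$ with $0\le j<n$, $c\in T'$ and $z\in H_{n-j}$. Let $a\in\n$, and choose $l$ such that $[a^l]$ kills $Q_1(R),\dots,Q_n(R)$. Then
\[
[a^l]\,V^j([c]z)=V^j\bigl([c]\,[a^{lp^j}]z\bigr)
\]
lies in the image of $H^i(W_nR')$. Thus $Q_n(R')$ has finite length, by \eqref{eq:bar}.

The first case now gives $Q_n(R')=0$. Since $H^{i+1}(T)\to H^{i+1}(T')$ is injective, \eqref{eq:embed} shows that $Q_n(R)\to Q_n(R')$ is injective.
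\end{proof}

\begin{thm}\label{thm:artin}
In Notation~\ref{not:artin}, assume that $k$ is $F$-finite and that $R$ is essentially of finite type over $A$. Suppose that $H^i(T)$ is Bockstein-free and that $H^{i_\q}(T_\q)$ has finite height for every prime $\q$ of $T$. Then $Q_n(R)=0$ for all $n$. In particular, $H^i(R)\to H^i(T)$ is surjective.
\end{thm}

\begin{proof}
We use induction on $\operatorname{length}A+\dim R$. If $A$ is a field there is nothing to prove. Otherwise choose an ideal $J\subset\m$ of length one. By induction, $Q_n(R/JR)=0$ for all $n$.

Let $\q$ be a non-maximal prime. Lemma~\ref{lem:localize}(i), applied to $W_nT\to T$, shows that $H^{i_\q}(T_\q)$ is Bockstein-free. As $T$ is catenary, the pair $(R_\q,i_\q)$ also inherits the assumption on heights. By induction, $H^{i_\q}(W_nR_\q)\to H^{i_\q}(W_nT_\q)$ is surjective. Now Lemma~\ref{lem:localize}(ii), applied to $W_nR\to W_nT$, shows that $Q_n(R)$ has finite length. We conclude by Proposition~\ref{prop:vanish}.
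\end{proof}

\section{Flatness and base change}\label{sec:flat}

\begin{notation}\label{not:local}
Let $f:X\to B$ be flat and essentially of finite type, and let $x\in X_b$. Put $(A,\m,k)=\sO_{B,b}$, $R=\sO_{X,x}$ and $T=R/\m R$. Write $R=S/I$, where $S$ is a localization of a polynomial ring over $A$ at a prime, and let $e=\dim S/\m S$. Since $R$ is flat over $A$, it has a finite free resolution over $S$. Let $C$ be the $S$-dual of this resolution. Up to a shift, $C$ represents the stalk of $\dc{X/B}$ at $x$, compatibly with base change.

Let $E_A$ be the injective hull of $k$ over $A$. The ring $S/\m^lS$ is Cohen--Macaulay of dimension $e$, with canonical module $S\otimes_A\Hom_A(A/\m^l,E_A)$. So for a finite $S$-module $M$ killed by a power of $\m$, local duality says that
\begin{equation}\label{eq:duality}
H^{e-j}(M)\ \text{ is the Matlis dual of }\ \Ext^j_S(M,S\otimes_AE_A).
\end{equation}
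If $M=R\otimes_AN$ with $N$ of finite length, this Ext module equals $\h^j(C\otimes_A\Hom_A(N,E_A))$.
\end{notation}

The following criterion is implicit in \cite[\S\S4--5]{KK}; see also \cite{CR}. We include a short proof.

\begin{prop}\label{prop:criterion}
The following are equivalent.
\begin{enumerate}
\item $f$ is fiber-full at $x$.
\item For every $i$, the functor $N\mapsto H^i(R\otimes_AN)$ is exact on $A$-modules of finite length.
\item $H^i(R/\mathfrak aR)\to H^i(T)$ is surjective for every $i$ and every $\m$-primary ideal $\mathfrak a$.
\end{enumerate}
If they hold, then $\h^j(C\otimes_AN)=\h^j(C)\otimes_AN$ for every $A$-module $N$. The points where they hold form an open subset of $X$, on which all the $\h^{-i}(\dc{X/B})$ commute with base change.
\end{prop}

\begin{proof}
Put $Z^j=\coker(C^{j-1}\to C^j)$. As $C$ is a bounded complex of flat modules, all the $\h^j(C)$ are flat over $A$ if and only if all the $Z^j$ are. In that case cohomology commutes with $\otimes_AN$. With \eqref{eq:duality} this gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear.

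Assume (iii), and let $N'\subset N$ be modules of finite length with $N/N'\simeq k$. For some $\mathfrak a$ the surjection $A/\mathfrak a\to k$ factors through $N$, so $H^i(R\otimes N)\to H^i(T)$ is surjective for all $i$. Thus $H^i(R\otimes N')\to H^i(R\otimes N)$ is injective for all $i$. By composition the same holds for every inclusion of modules of finite length, and (ii) follows.

Assume (ii). By \eqref{eq:duality}, the functors $\h^j(C\otimes_A-)$ are exact on modules of finite length. The exact sequence
\[
0\to\h^j(C\otimes N)\to Z^j\otimes N\to C^{j+1}\otimes N
\]
then shows that $Z^j\otimes_A-$ preserves injections of such modules. So $Z^j/\m^lZ^j$ is flat over $A/\m^l$ for all $l$, and $Z^j$ is flat by the local criterion. This proves (i). Openness follows from the openness of the flat locus \cite[IV, 11.1.1]{EGA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in X_b$. We check Proposition~\ref{prop:criterion}(iii) for each $i$. If $H^i(T)$ is liftable over $A$, it holds by definition. Otherwise $k$ is $F$-finite and $H^i(T)$ is Bockstein-free. By Lemma~\ref{lem:ffull}, the whole fiber $X_b$ has finite height. So Theorem~\ref{thm:artin} applies to $R/\mathfrak aR$.
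\end{proof}

A global counterpart of the necessity statement in Theorem~\ref{thm:converse} is due to Chatzistamatiou \cite{Ch}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:main} it suffices to prove the first assertion. Let $x\in X_b$, and let $\p\subset A$ be maximal among the primes not containing $p$. Base change to $A/\p$ lets us assume that $A$ is a one-dimensional domain of characteristic zero. Then $p$ is a non-zerodivisor on $R$, and $A/p^l$ has finite length.

First, every $H^j(R)$ is $p$-divisible. Indeed, let $\delta_l:H^{j-1}(R/p^l)\to H^j(R)$ be the connecting map. Any $y\in H^j(R)$ is killed by some $p^l$, so $y=\delta_l(z)$ for some $z$. By Proposition~\ref{prop:criterion}(ii), $z$ lifts to $z'\in H^{j-1}(R/p^{l+1})$, and then $y=p\,\delta_{l+1}(z')$.

Multiplication by $p-V(1)$ on $W_nR$ kills $VW_{n-1}R$, since $V(1)\cdot Vw=p\,Vw$. It thus induces an additive map of sheaves $R\to W_nR$ whose composite with $W_nR\to R$ is multiplication by $p$. By divisibility, $H^j(W_nR)\to H^j(R)$ is surjective for all $j$. So the sequences
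\[
0\to H^j(W_{n-1}R)\to H^j(W_nR)\to H^j(R)\to0
\]
are exact, and by induction all their terms are $p$-divisible. They therefore stay exact on $p^n$-torsion subgroups. The sheaves $W_nR$ and $R$ have no $p$-torsion, so for $j=i+1$ this says that
\[
H^i(W_nR/p^n)\longrightarrow H^i(R/p^n)
\]
is surjective. The target maps onto $H^i(T)$. Since $p^nW_nT=0$, the composite $W_nR/p^n\to T$ factors through $W_nT$. Hence $H^i(W_nT)\to H^i(T)$ is surjective.
\end{proof}

The higher Artin--Mazur groups of an abelian variety can have infinite height. We therefore use Theorem~\ref{thm:artin} in one degree only, and then take cup products.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
We check Proposition~\ref{prop:criterion}(iii), so let $A$ be Artinian. In characteristic zero the cone has liftable local cohomology by \cite[Example 2.3, Theorem 6.1]{KK}. Assume that $k$ has characteristic $p$. After a flat local extension of $A$ \cite[$0_{\rm III}$, 10.3.1]{EGA}, we may assume that $k$ is algebraically closed.

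Let $(Y,L)$ be the polarized abelian variety. It satisfies the vanishing condition of Example~\ref{ex:cones}, and $H^j(Y,\sO_Y)=\bigwedge^jH^1(Y,\sO_Y)$ \cite[\S\S13, 16]{Mu}. Moreover, $H^1(Y,W\sO_Y)$ is a finite $W(k)$-module that maps onto $H^1(Y,\sO_Y)$ \cite{Se1,Se2}. By Lemma~\ref{lem:fg}, $H^2(T)$ is Bockstein-free of finite height. For $i=2$ and $\q$ non-maximal we have $H^{i_\q}(T_\q)=0$, because $T_\q$ is regular of dimension greater than $i_\q$. So $H^2(R)\to H^2(T)$ is surjective by Theorem~\ref{thm:artin}.

Let $U_R$ and $U_T$ be the punctured spectra. We have shown that $H^j(U_R,\sO)\to H^j(U_T,\sO)$ is surjective for $j=1$. For $0<j<g$ the target is spanned by cup products of classes of degree one, so the map is surjective for these $j$ too. Thus $H^i(R)\to H^i(T)$ is surjective for $2\le i\le g$. The only other nonzero $H^i(T)$ is the top one. Hence $f$ is fiber-full at $x$.

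For the last assertion, return to a general $A$. We may assume that $B=\Spec A$ and that $X$ is of finite type, and we may shrink $X$ around $x$. Then $f$ is fiber-full, and $\h^{-i}(\dc{X/B})$ vanishes unless $2\le i\le g+1$ and has quasi-finite support for $i\le g$. In particular, all fibers have pure dimension $g+1$. The stalk $\h^{-2}(\dc{X/B})_x$ is nonzero and flat, hence faithfully flat over $A$. So its support contains a point $x'$ over $b'$. This is a closed point of $X_{b'}$ at which the depth is $2$, while the dimension is $g+1\ge3$.
\end{proof}

\section{Quasi-$F$-split singularities}\label{sec:qfs}

\begin{defn}[\cite{Yo}]
An $F$-finite ring $T$ of characteristic $p$ is \emph{quasi-$F$-split} if for some $n$ there is an additive map $\psi:W_nT\to T$ such that $\psi(1)=1$ and $\psi(F(c)w)=c_0\psi(w)$ for all $c,w\in W_nT$.
\end{defn}

For $n=1$ this is $F$-purity. The property passes to localizations and to direct summands. The next result is a local analog of Nakkajima's finiteness theorem for the Witt vector cohomology of proper quasi-$F$-split schemes \cite{Na}.

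\begin{prop}\label{prop:qfs}
Let $T$ be an $F$-finite noetherian local ring such that $H^i(T)$ is Bockstein-free. Assume that $T$ is quasi-$F$-split with perfect residue field, or that $T$ has a quasi-$F$-split slice. Then $H^i(T)$ has finite height.
\end{prop}

\begin{proof}
Bockstein-freeness passes to slices, so it suffices to treat the first case. The groups $H_n$ are unchanged by completion, and $\widehat T$ contains its residue field $K$. Hence the $\bH_n$ are $W(K)$-modules of finite length, and $F$ and $V$ are semilinear with respect to automorphisms of $W(K)$.

Let $\psi:W_nT\to T$ be a quasi-$F$-splitting. Since $\psi([a^{pl}]w)=a^l\psi(w)$, it induces a map $\psi:\bH_n\to\bH_1$ by \eqref{eq:bar}. This map kills $p\bH_n$ and satisfies $\psi F=\rho^{n-1}$.

Consider the endomorphism $\theta=V\rho$ of $\bH_n$ and of $P=\bH_n/p\bH_n$. We have $F\theta=\theta F=p$, and $\bH_n/\theta\bH_n=\bH_1$ by Lemma~\ref{lem:surj}(ii). It follows that $P/\theta P=\bH_1$ and that $F$ induces a map
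\[
\bH_1\longrightarrow\ker(\theta:P\to P).
\]
This map is injective, since $\psi$ is a left inverse. The kernel and the cokernel of $\theta$ on $P$ have the same length, so it is bijective. For any $y\in\bH_1$, the element $V^{n-1}y$ is killed by $\rho$, hence by $\theta$. Therefore $V^{n-1}y\in F\bH_n+p\bH_n=F\bH_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qfs}]
Assume that $X_b$ is Bockstein-free. Its closed points have perfect residue fields, so Proposition~\ref{prop:qfs} applies to them. At the other points the local cohomology is liftable over $k(b)$. This is trivial for Cohen--Macaulay rings, and it is \cite[Corollary 7.3]{KK} for $F$-pure rings. By Lemma~\ref{lem:ffull}, $X_b$ has finite height, and Theorem~\ref{thm:main} applies. The converse is Theorem~\ref{thm:converse}.
\end{proof}

The same proof allows any non-closed point whose local ring has a quasi-$F$-split slice.

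\section{Small deformations of singularities with liftable local cohomology}\label{sec:open}

We use Notation~\ref{not:local}. For every $A$-module $N$ there is a natural map
\[
\gamma^j_N:\h^j(C\otimes_AN)=\Ext^j_S(R,S\otimes_AN)\longrightarrow H^j_I(S\otimes_AN).
\]
The next lemma is a relative version of \cite[Proposition 2.1]{DDM}.

\begin{lem}\label{lem:gamma}
All the $H^i(T)$ are liftable over $A$ if and only if the composite
\[
\h^j(C\otimes_Ak)\longrightarrow\h^j(C\otimes_AE_A)\xrightarrow{\ \gamma^j_{E_A}\ }H^j_I(S\otimes_AE_A)
\]
is injective for every $j$.
\end{lem}

\begin{proof}
Put $\mathfrak b=I+\m S$. Since $S$ is formally smooth over $A$, every thickening of $T$ over $A$ receives a map from some $S/\mathfrak b^l$, compatibly with the maps to $T$. So liftability can be tested on the rings $S/\mathfrak b^l$. By \eqref{eq:duality}, it is equivalent to the injectivity of
\[
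\Ext^j_S(T,S\otimes E_A)\longrightarrow\varinjlim_l\Ext^j_S(S/\mathfrak b^l,S\otimes E_A)=H^j_{\mathfrak b}(S\otimes E_A)
\]
for all $j$. The source is $\h^j(C\otimes k)$. The target is $H^j_I(S\otimes E_A)$, because $E_A$ is $\m$-power torsion. Under these identifications the map is the stated composite.
\end{proof}

\begin{prop}\label{prop:universal}
If $x\in\Lift(f)$, then $\gamma^j_N$ is injective for every $j$ and every $A$-module $N$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:criterion}, $M=\h^j(C)$ is flat over $A$ and the source of $\gamma^j_N$ is $M\otimes N$. A nonzero submodule of $M\otimes E_A$ contains a nonzero element killed by $\m$, and by flatness such an element lies in $M\otimes k$. So $\gamma^j_{E_A}$ is injective by Lemma~\ref{lem:gamma}.

A module $N$ of finite length embeds in some $E_A^{\oplus r}$, and $M$ is flat, so $\gamma^j_N$ is injective. If $N$ is finite, it follows that $\ker\gamma^j_N\subset\bigcap_l\m^l(M\otimes N)$. This intersection is zero by Krull's theorem over the local ring $S$. The general case follows by taking filtered colimits.
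\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
(i) Let $x\in\Lift(f)$. A generization $x'$ of $x$ corresponds to a prime $\q\supset I$ of $S$, lying over a prime $\p$ of $A$. Let $E'$ be the injective hull of $k(\p)$ over $A_\p$. By flatness and Proposition~\ref{prop:universal}, both maps in
\[
\h^j(C\otimes k(\p))\longrightarrow\h^j(C\otimes E')\longrightarrow H^j_I(S\otimes E')
\]
are injective. Localizing at $\q$ and applying Lemma~\ref{lem:gamma} gives $x'\in\Lift(f)$.

(ii) As $A/\m^l$ contains a coefficient field, every thickening of $T$ over $A$ is also a thickening over $k$. So liftability over $A$ is the same as liftability over $k$, and membership in $\Lift(f)$ depends only on the fiber. By Lemma~\ref{lem:gamma} over the field $k$, it means that all the $\gamma^j_k$ are injective.

The question is local, so assume that $X$ and $B$ are affine. By (i) it suffices to show that $\Lift(f)$ is constructible. By noetherian induction we may assume that $B$ is integral, and we may shrink $B$ at will. Changing notation, let $B=\Spec A$ and $S=A[y_1,\dots,y_s]$, and let $X$ be a localization of $\Spec S/I$. By generic flatness we may assume that $S/I$ and the modules $M^j=\Ext^j_S(S/I,S)$ are flat over $A$. Then the $M^j$ commute with base change.

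We claim that, after shrinking $B$, there are $S$-linear maps $u^j:M^j\to N^j$ with the following two properties. The modules $N^j$ and $\coker u^j$ are flat over $A$. For every $x\in X_b$, the map $u^j\otimes k(b)$ is injective at $x$ if and only if $\gamma^j_{k(b)}$ is. Given this, $\ker u^j$ commutes with base change. The complement of $\Lift(f)$ is then the union of the supports of the finitely many finite modules $\ker u^j$, and we are done.

In characteristic $p$, take the natural map to $N^j=\Ext^j_S(S/I^{[p]},S)$. By generic flatness we may assume that $S/I^{[p]}$, $N^j$ and $\coker u^j$ are flat. On a fiber $S_b$, the module $H^j_I(S_b)$ is the colimit of the $\Ext^j_{S_b}(S_b/I^{[p^l]}S_b,S_b)$. The transition maps are the Frobenius pull-backs of $u^j\otimes k(b)$. Since the Frobenius of $S_b$ is flat, the claim follows.

In characteristic zero, take the natural map to $N^j=H^j_I(S)$; cf.\ \cite[Theorem 6.3]{CRS}. Let $\mathcal D=S\langle\partial_1,\dots,\partial_s\rangle$ be the Weyl algebra over $A$, with its order filtration $\mathcal D_\bullet$. It is noetherian. For $0\ne g\in S$ there is a Bernstein--Sato equation
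\[
P(\sigma)\,g^{\sigma+1}=\beta(\sigma)\,g^\sigma
\]
over the fraction field of $A$, where $0\ne\beta\in\mathbb Q[\sigma]$ by \cite{Ka}. After shrinking $B$ we have $P\in\mathcal D[\sigma]$. As $\beta(-m)$ is a unit for $m\gg0$, the $\mathcal D$-module $S_g$ is finitely generated. Applying this to the terms of a \v Cech complex, we may assume that every $N^j$ is finitely generated over $\mathcal D$.

Choose a finite $S$-submodule $G_0\subset N^j$ that contains $u^j(M^j)$ and generates $N^j$ over $\mathcal D$. Put $G_l=\mathcal D_lG_0$. Then $\bigoplus_lG_l/G_{l-1}$ is finite over the polynomial ring $\operatorname{gr}\mathcal D$. By generic flatness we may assume that this module and $G_0/u^j(M^j)$ are flat over $A$. Then $N^j$ and $\coker u^j$ are flat. The \v Cech complex is now a bounded complex of flat modules with flat cohomology, so the $N^j$ commute with base change. Hence $u^j\otimes k(b)=\gamma^j_{k(b)}$, which proves the claim.

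(iii) This is Example~\ref{ex:notopen}.
\end{proof}

\begin{thebibliography}{DDM}

\bibitem[AM]{AM} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Ch]{Ch} A.~Chatzistamatiou, \emph{Commutative formal groups arising from schemes}, arXiv:1203.4926.

\bibitem[CR]{CR} Y.~Cid-Ruiz, \emph{Fiber-full modules and a local freeness criterion for local cohomology modules}, arXiv:2106.07777.

\bibitem[CRS]{CRS} Y.~Cid-Ruiz and I.~Smirnov, \emph{Effective generic freeness and applications to local cohomology}, arXiv:2302.08196.

\bibitem[DDM]{DDM} H.~Dao, A.~De Stefani and L.~Ma, \emph{Cohomologically full rings}, arXiv:1806.00536.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES \textbf{11} (1961), \textbf{28} (1966).

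\bibitem[Ig]{Ig} J.~Igusa, \emph{On some problems in abstract algebraic geometry}, Proc. Nat. Acad. Sci. USA \textbf{41} (1955).

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976).

\bibitem[KTY]{KTY} T.~Kawakami, T.~Takamatsu and S.~Yoshikawa, \emph{Fedder type criteria for quasi-$F$-splitting I}, arXiv:2204.10076.

\bibitem[KK]{KK} J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, arXiv:1807.07417.

\bibitem[MQ]{MQ} L.~Ma and P.~H.~Quy, \emph{Frobenius actions on local cohomology modules and deformation}, arXiv:1606.02059.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Na]{Na} Y.~Nakkajima, \emph{Artin--Mazur heights and Yobuko heights of proper log smooth schemes of Cartier type, and Hodge--Witt decompositions and Chow groups of quasi-$F$-split threefolds}, J. Reine Angew. Math. \textbf{787} (2022).

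\bibitem[SS]{SS} K.~Schwede and A.~Simpson, \emph{$F$-injectivity does not deform}, arXiv:2608.15470.

\bibitem[Se1]{Se1} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958.

\bibitem[Se2]{Se2} J.-P.~Serre, \emph{Quelques propri\'et\'es des vari\'et\'es ab\'eliennes en caract\'eristique $p$}, Amer. J. Math. \textbf{80} (1958).

\bibitem[Yo]{Yo} F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in characteristic $p$}, Math. Z. \textbf{292} (2019).

\end{thebibliography}

\end{document}
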